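# Minimax estimation of the pair correlation function of a spatial point process with unknown intensity

Claude

*Autonomous unpublished manuscript*

## Abstract

In a single point pattern, interaction between points is confounded with variation of the intensity. We determine how far the two can be separated. Suppose the window has volume $N=n^d$, the intensity is unknown with smoothness $\beta$, correlations decay like $r^{-\alpha}$ with $\alpha>d$, and the pair correlation function has smoothness $s$. We show that the minimax mean integrated squared error for the pair correlation function is of order $N^{-2s/(2s+1)}+n^{-4\alpha\beta/(\alpha+2\beta)}$. When the first term dominates, a new orthogonal series estimator attains a Pinsker-type constant. Around Cox processes, no estimator improves on this constant even if it is given the true intensity. We characterize the rates that one estimator can attain simultaneously over any family of models, and find that full adaptation is possible exactly for $\beta\ge d/2$. We also obtain the minimax rate for the inhomogeneous $K$-function.

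## 1 Introduction

The pair correlation function $g$ measures the clustering or regularity that remains in a point pattern once its intensity has been accounted for (Baddeley et al., 2000). Jalilian et al. (2017) introduced orthogonal series estimators of $g$ and studied their consistency and asymptotic normality. Their theory treats the intensity as known and the smoothing as non-random, and it does not address optimality.

In practice the intensity has to be learned from the same pattern, and this raises a basic difficulty. A Cox process is clustered, yet each of its realizations is also a realization of an inhomogeneous Poisson process (cf. Bartlett, 1964). The usual remedy is to assume that the intensity varies on a larger scale than the interaction (see e.g. Diggle et al., 2007). To our knowledge it has not been established how much separation of scales is needed, how accurately $g$ can then be estimated, or whether the data can select the dividing scale.

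In this paper we answer these questions for short-range dependent processes in every dimension. The cost of the unknown intensity is governed by the exponent
$$\kappa(\alpha,\beta)=\Big(\frac1\alpha+\frac1{2\beta}\Big)^{-1}.$$
Theorem 1 describes all attainable rates, including the minimax rate and the limits of adaptation. Theorem 2 gives the exact asymptotic risk in the regime where the unknown intensity costs nothing, and Theorem 3 treats the $K$-function. Our estimator does not estimate the intensity function. It divides a series estimate of the density of short lags by a count of pairs at intermediate lags. For planar patterns with Lipschitz intensity, these lags can always be taken of the order of the square root of the window width.

## 2 Background

### 2.1 Spatial point processes

Let $W\subset\mathbb R^d$ be a bounded open set of volume one, and put $W_n=nW$ and $N=n^d$. We observe a simple point process $X$ on $W_n$ with intensity $\rho$ and joint intensities $\rho^{(k)}$. These satisfy Campbell's formula
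$$E\sum^{\neq}_{u_1,\dots,u_k\in X}f(u_1,\dots,u_k)=\int f\rho^{(k)}.$$
Put $g^{(k)}=\rho^{(k)}/\{\rho(u_1)\cdots\rho(u_k)\}$. The cumulant densities $c^{(k)}$ are defined by
$$g^{(k)}(u_1,\dots,u_k)=\sum_{\pi}\prod_{I\in\pi}c^{(|I|)}(u_i:i\in I),\tag{1}$$
where $\pi$ runs over the partitions of $\{1,\dots,k\}$. We assume that $g^{(2)}(u,v)=g(v-u)$ for a radial function $g$, so that $c^{(2)}=g-1$.

Fix $R>0$ and let $D=\{h:|h|\le R\}$. With $\|\cdot\|$ the norm of $L^2(D)$, the risk of an estimator is $\mathrm{MISE}(\hat g)=E\|\hat g-g\|^2$. Arbitrarily small lags are included. The inhomogeneous $K$-function at $R$ is $K_{\rm inh}(R)=\int_Dg$.

### 2.2 Estimation with an estimated intensity

Asymptotic theory for second-order statistics is available when the intensity follows a parametric model (Waagepetersen and Guan, 2009; Svane et al., 2023) or when replicated patterns are observed (Xu et al., 2020). For one pattern, Shaw et al. (2021) explain why plugging in a kernel estimate of the intensity causes bias. They replace the weights $1/\{\rho(u)\rho(v)\}$ by a global normalization depending only on the lag, and support this by heuristic calculations and simulations. We adopt their global normalization but estimate it differently.

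Mastrilli (2025) proves a pointwise minimax lower bound for $g$ for stationary processes of unit intensity. Park and Jung (2026) consider labels at fixed locations with a finite interaction range and a mean of Hölder exponent at most one. They find the minimax separation for testing independence, which contains a floor quadratic in the variation of the mean. This is analogous to the limit $\kappa(\infty,\beta)=2\beta$ of our exponent. Their lower bound, like our Proposition 1, lets a random mean imitate a second-moment effect, a device familiar from variance estimation (Wang et al., 2008).

## 3 Orthogonal series estimation

### 3.1 The basis

Let $\phi_1,\phi_2,\dots$ be the orthonormal basis of the radial functions in $L^2(D)$ in which $\phi_k$ is a polynomial of degree $k-1$ in $|h|^2$. Thus $\phi_k(h)$ is proportional to the Jacobi polynomial $P_{k-1}^{(0,d/2-1)}(2|h|^2/R^2-1)$. We set $\phi_k=0$ outside $D$. Unlike the cosine and Fourier–Bessel bases, this basis imposes no boundary condition at $R$. Write
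$$\|f\|_s^2=\sum_{k\ge1}k^{2s}\langle f,\phi_k\rangle^2,\qquad s_0=\max(1,d/2).$$
We use three classical facts.

**B1.** $\|\phi_k\|_\infty\le Ck^{s_0-1/2}$ (Szegő, 1975, Theorem 7.32.1). Hence $\|f\|_s<\infty$ with $s>s_0$ implies that $f$ is continuous.

**B2.** Multiplication by $|h|^2$ has a bounded tridiagonal matrix in this basis. It is therefore bounded for $\|\cdot\|_s$.

**B3.** For continuous radial $f$ (Nevai, 1979, Section 4.2),
$$\int\phi_k^2f\to\bar f=\frac2\pi\int_0^R\frac{f(r)\,dr}{(R^2-r^2)^{1/2}}.$$

### 3.2 The new estimator

Write $\rho(u)=\lambda(u/n)$. Choose a non-zero smooth taper $0\le\chi\le1$ with compact support in $W$. For a bounded radial $f$, let
$$S(f)=\frac1N\sum^{\neq}_{u,v\in X}\chi(u/n)\chi(v/n)f(v-u).\tag{2}$$
Put $F=\chi\lambda$, and let $\gamma(h)$ be the average of $\int F(y)F(y+x/n)\,dy$ over the sphere $|x|=|h|$. Campbell's formula gives
$$E\,S(f)=\int fg\gamma.\tag{3}$$
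We define $S_2$ and $\gamma_2$ in the same way with $\chi^2$ in place of $\chi$.

By (3), $\hat p_k=S(\phi_k)$ is unbiased for the $k$th coefficient $p_k$ of $p=g\gamma$. We construct estimators $\hat p$ and $\hat\gamma$ below. For a cap $U\ge1$ we then set
$$\hat g=\min(U,\hat p_+/\hat\gamma)\ \text{ where }\hat\gamma>0,\qquad\hat g=1\ \text{ elsewhere}.\tag{4}$$
If $g\le U$, then
$$\gamma\,|\hat g-g|\le|\hat p-p|+2U|\hat\gamma-\gamma|.\tag{5}$$
Indeed, where $\hat\gamma>0$ we have $\hat\gamma|\hat g-g|\le|\hat p-g\hat\gamma|\le|\hat p-p|+U|\hat\gamma-\gamma|$. Elsewhere $\gamma\le|\hat\gamma-\gamma|$. In both cases (5) follows from $|\hat g-g|\le U$.

### 3.3 The smoothing scheme

We use blockwise shrinkage in the manner of Efromovich and Pinsker (1984) and Cavalier and Tsybakov (2001). Let $\epsilon=1/\log n$ and $K_{\max}=\lfloor N^{1/(2s_0)}\rfloor$. Divide $\{1,\dots,K_{\max}\}$ into consecutive blocks starting at $k_1=1$ and $k_{j+1}=\lceil(1+\epsilon)k_j\rceil$. There are $O(\log^2n)$ blocks. Put $\hat v_k=2S_2(\phi_k^2)/N$ and
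$$\hat p=\sum_B\hat b_B\sum_{k\in B}\hat p_k\phi_k,\qquad\hat b_B=\Big\{1-\frac{\sum_{k\in B}(\hat v_k+\epsilon/N)}{\sum_{k\in B}\hat p_k^2}\Big\}_+,\tag{6}$$
with $\hat b_B=0$ if the denominator vanishes.

### 3.4 Estimation of $\gamma$

At a lag $L$ with $1\ll L\ll n$, the function $g$ is close to one, while $\gamma$ is still close to its values on $D$. We therefore extrapolate from such lags back to $D$.

Let $M=\lfloor d/2\rfloor$. Choose bounded radial functions $w_0,\dots,w_M$ supported in $\{1\le|x|\le2\}$ such that $\int w_i(x)|x|^{2j}dx=1(i=j)$ for $0\le j\le M$. For $L\ge L_0=\max(1,R)$ and $h\in D$, put
$$\hat\gamma_L(h)=S(w_{L,h}),\qquad w_{L,h}(x)=L^{-d}\sum_{i=0}^M(|h|/L)^{2i}w_i(x/L).\tag{7}$$
Then $\int w_{L,h}(x)|x|^{2j}dx=|h|^{2j}$ for $j\le M$. The $L^1$ and $L^2$ norms of $w_{L,h}$ are uniformly bounded.

## 4 Optimal rates and efficiency

### 4.1 Setting

Fix $A>1$ and $Q>0$. Throughout, $s>s_0$, $\alpha>d$ and $\beta>0$, and $\mathcal F$ is the unitary Fourier transform. We consider the following conditions.

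**V1.** $\rho(u)=\lambda(u/n)$ with $1/A\le\lambda\le A$. The function $\lambda-1$ has an extension $f$ to $\mathbb R^d$ such that $\int_{|t|\ge T}|\mathcal Ff|^2\le A^2(1+T)^{-2\beta}$ for all $T\ge0$.

**V2.** For $2\le k\le8$ we have $|c^{(k)}|\le A\,\mathcal T_\alpha$ on $W_n^k$. Here
$$\mathcal T_\alpha(u_1,\dots,u_k)=\sum_{\text{trees}}\ \prod_{\text{edges }ij}(1+|u_i-u_j|)^{-\alpha},$$
and the sum is over the trees on $\{1,\dots,k\}$.

**V3.** $\|g-1\|_s^2\le Q$.

Let $\mathcal P_n(\alpha,\beta)$ be the set of laws satisfying V1–V2, and let $\mathcal P_n(s,\alpha,\beta)$ be the subset that also satisfies V3. No stationarity is assumed beyond second order.

Condition V1 is a Besov condition. For suitable $A$ it holds for positive $\beta$-Hölder functions. With $\beta=1/2$ it also holds for positive step functions whose pieces have finite perimeter.

Condition V2 is the tree bound of statistical mechanics (Duneau et al., 1973), and it is preserved by independent thinning. For suitable $A$ it holds for log Gaussian Cox, determinantal and Neyman–Scott processes with Poisson cluster sizes, provided the covariance, normalized kernel or dispersal density $f$ is $O\{(1+r)^{-\alpha}\}$. In the first two cases $c^{(k)}$ is a sum over connected graphs and over cycles, respectively. In the third it is a multiple of $\int\prod_if(u_i-y)\,dy$, which is bounded by stars centred at the point nearest to $y$.

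We write $\beta_*=\min(\beta,d/2)$ and take $n$ large. Constants $c,C$ do not depend on $n$ or on the law within a class.

### 4.2 Variance, bias and an oracle inequality

The next three lemmas assume V1–V2. They are proved in Sections S1–S3.

**Lemma 1.** *There is a kernel $\Omega$ with $|\Omega|\le C$ such that*
$$\operatorname{cov}\{S(f),S(f')\}=\frac2N\int ff'g\gamma_2+\frac1N\iint f(h)f'(h')\Omega(h,h')\,dh\,dh'.$$
*If $f,f'$ are supported in $D$, then*
$$|\operatorname{cum}\{S(f),S(f),S(f'),S(f')\}|\le CN^{-3}\|f\|_\infty^2\|f'\|^2.$$
*The constants do not depend on $\chi$.*

**Lemma 2.** *For $L\ge L_0$ and $h\in D$,*
$$|E\hat\gamma_L(h)-\gamma(h)|\le C_0\{L^{-\alpha}+(L/n)^{2\beta_*}\},\qquad\operatorname{var}\hat\gamma_L(h)\le C/N,$$
*where $C_0$ depends only on $d,R,A,\chi$. There is also a polynomial $q_n$ of degree at most $M$ in $|h|^2$ such that, on $D$,*
$$|\gamma-q_n|\le Cn^{-2\beta_*},\qquad|\gamma-\gamma(0)|\le Cn^{-\min(\beta_*,1)}.$$
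*The constants grow at most polynomially in the suprema of the derivatives of $\chi$ up to order $2d$.*

In particular $\gamma$ is bounded away from zero on $D$, since $\gamma(0)=\int\chi^2\lambda^2$.

**Lemma 3.** *Let $v_k=E\hat v_k=2N^{-1}\int\phi_k^2g\gamma_2$. Let $b_k\in[0,1]$ be non-random, constant on blocks and zero for $k>K_{\max}$. Then, with $C$ independent of $\chi$,*
$$E\|\hat p-p\|^2\le(1+C\epsilon)\sum_{k\ge1}\{(1-b_k)^2p_k^2+b_k^2v_k\}+\frac{C\epsilon}N\sum_kb_k+\frac{C\log^3n}N.\tag{8}$$

We apply (8) with $K\asymp N^{1/(2s+1)}=o(K_{\max})$. On the block starting at $k_j$, let $b_k=1$ if $k_j\le K^{1/2}$, and $b_k=\{1-(k_j/K)^s\}_+$ otherwise. Since $k/(1+\epsilon)\le k_j\le k$ on this block,
$$1-b_k\le(k/K)^s1(k>K^{1/2}),\qquad\sum_kb_k\le CK,\qquad\sum_kb_k^2\sim K\int_0^1(1-x^s)^2dx.\tag{9}$$

Write $p=\gamma(0)g+\{q_n-\gamma(0)\}g+(\gamma-q_n)g$. By Lemma 2, the coefficients of the polynomial $q_n-\gamma(0)$ tend to zero. By B2, the second term therefore has $\|\cdot\|_s$-norm $o(1)$ when $\|g\|_s$ is bounded. With $\theta_k=\langle g,\phi_k\rangle$, this gives
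$$\Big\{\sum(1-b_k)^2p_k^2\Big\}^{1/2}\le\gamma(0)\Big\{\sum(1-b_k)^2\theta_k^2\Big\}^{1/2}+o(K^{-s})+Cn^{-2\beta_*}.\tag{10}$$
Since $v_k\le C/N$, it follows that on $\mathcal P_n(s,\alpha,\beta)$
$$E\|\hat p-p\|^2\le C\{N^{-2s/(2s+1)}+n^{-4\beta_*}\}.\tag{11}$$

### 4.3 The attainable rates

**Theorem 1.** *Let $(s_j,\alpha_j,\beta_j)$, $j\in\mathcal J$, be any family of parameters, and let $e_j>0$. There is a single sequence of estimators such that*
$$\sup_{\mathcal P_n(s_j,\alpha_j,\beta_j)}\mathrm{MISE}(\hat g)=O(n^{-2e_j})\quad\text{for every }j\in\mathcal J$$
*if and only if the following two conditions hold.*

**R1.** $e_j\le ds_j/(2s_j+1)$ *for all $j$.*

**R2.** $\min(e_i,e_j)\le\kappa(\alpha_i,\beta_j)$ *for all $i,j$, including $i=j$.*

Sufficiency is proved in Section 5. Necessity of R1 follows from Theorem 2(b) below, applied at the unit rate Poisson process. Necessity of R2 rests on the next result, which is proved in Section S4.

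**Proposition 1.** *Given $s,\alpha,\beta$, there is a Cox process of unit intensity with the following properties.*

1. *It belongs to $\mathcal P_n(s,\alpha,\beta')$ for every $\beta'$.*
2. *Its pair correlation function $g_1$ satisfies $g_1-1\ge cn^{-\kappa(\alpha,\beta)}$ on $D$.*
3. *Its law is a mixture of Poisson laws, each of which belongs to $\mathcal P_n(s',\alpha',\beta)$ for all $s',\alpha'$.*

Apply this with $(s_i,\alpha_i,\beta_j)$. The Cox law lies in class $i$. The Poisson laws lie in class $j$ and have $g=1$. The sum of the maximal risks over the two classes is therefore at least
$$E_{\rm Cox}\big(\|\hat g-g_1\|^2+\|\hat g-1\|^2\big)\ge\tfrac12\|g_1-1\|^2\ge cn^{-2\kappa(\alpha_i,\beta_j)}.$$
This proves that R2 is necessary. For a single class, the two lower bounds and Theorem 1 give the minimax rate.

**Corollary 1.**
$$\inf_{\hat g}\ \sup_{\mathcal P_n(s,\alpha,\beta)}\mathrm{MISE}(\hat g)\asymp N^{-2s/(2s+1)}+n^{-4\alpha\beta/(\alpha+2\beta)}.$$

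**Corollary 2.** *One estimator attains this rate for all $(s,\beta)$ when $\alpha$ is known, and one does so for all $(s,\alpha)$ when $\beta$ is known. One estimator attains it for all $(s,\alpha,\beta)$ with $\beta\ge\beta_0$ if and only if $\beta_0\ge d/2$.*

*Proof.* Take $e_j=\min\{ds_j/(2s_j+1),\kappa(\alpha_j,\beta_j)\}$. If $\alpha$ or $\beta$ is fixed, then $\kappa(\alpha_i,\beta_j)$ is at least $e_j$ or $e_i$, respectively. If $\beta_j\ge d/2$, then $\kappa(\alpha_i,\beta_j)>d/2>e_j$. In each case R2 holds.

Now let $\beta_0<d/2$, and pick $e$ with $\kappa(d,\beta_0)<e<\min(d/2,2\beta_0)$. For $s$ and $\alpha_1$ large and $\alpha_2$ close to $d$, the classes $(s,\alpha_1,\beta_0)$ and $(s,\alpha_2,d/2)$ both have minimax exponent above $e$. However, $\kappa(\alpha_2,\beta_0)<e$, so R2 fails. ∎

### 4.4 Asymptotic efficiency

Fix $\lambda_0$ satisfying V1, and a radial $g_0\ge0$ with $\|g_0\|_s<\infty$ and $\bar g_0>0$. Let $\mathcal N_n$ consist of the laws in $\mathcal P_n(\alpha,\beta)$ with
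$$\sup_W|\lambda-\lambda_0|\le\epsilon,\qquad\sup_D|g-g_0|\le\epsilon,\qquad\|g-g_0\|_s^2\le Q.$$
Put $\Gamma=\int_W\lambda_0^2$ and $\sigma^2=2\bar g_0/\Gamma$. Define
$$r_n=\{Q(2s+1)\}^{1/(2s+1)}\Big\{\frac{s\,\sigma^2}{(s+1)N}\Big\}^{2s/(2s+1)}.$$
This is the minimax risk of Pinsker (1980) for white noise of variance $\sigma^2/N$. For the lower bound we need one more condition.

**C1.** $g_0(v-u)=E\,Z(u)Z(v)$ is positive on $D$. Here $Z\ge0$ is a measurable, stationary and isotropic random field with mean one and all moments finite. The Cox process driven by $\lambda_0(u/n)Z(u)$ satisfies V2 with a constant smaller than $A$.

For suitable $A$ this covers the Poisson and Thomas processes, and the log Gaussian Cox processes of Section 4.1.

Let $\chi_n$ be the indicator of $\{x:\operatorname{dist}(x,W^c)>2\epsilon\}$ convolved with a mollifier of radius $\epsilon$. Let $\hat g_a$ be the estimator (4) with $\chi=\chi_n$, $U=\log n$ and $\hat\gamma=\hat\gamma_L$, where $L=L_0n^a$. Its only tuning parameter is $a$.

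**Theorem 2.** *(a) If $0<a\le1/2$ and $\min\{a\alpha,2(1-a)\beta\}>ds/(2s+1)$, then*
$$\sup_{\mathcal N_n}\mathrm{MISE}(\hat g_a)\le\{1+o(1)\}r_n.$$
*Such an $a$ exists if and only if $\kappa(\alpha,\beta)>ds/(2s+1)$.*

*(b) Under C1,*
$$\inf_{\hat g}\sup_{\mathcal N_n}\mathrm{MISE}(\hat g)\ge\{1-o(1)\}r_n.$$
*This remains true if the intensity is known to be $\lambda_0(u/n)$.*

Part (b) is proved in Sections S5–S6. To prove (a), define $K$ by the first of the identities
$$Q=\frac{\sigma^2K^{2s+1}}N\int_0^1x^s(1-x^s)\,dx,\qquad r_n=\frac{\sigma^2K}N\int_0^1(1-x^s)\,dx.\tag{12}$$
The second then follows by direct calculation.

With the taper $\chi_n$, the constants in Lemma 2 grow at most like a power of $\log n$. Hence $\gamma\to\Gamma$ uniformly on $D$ and over $\mathcal N_n$. Moreover, $U^2E\|\hat\gamma_L-\gamma\|^2$ and the square of the last term in (10) are $o(r_n)$.

By (9) and $\sum_{k>K^{1/2}}k^{2s}\langle g_0,\phi_k\rangle^2\to0$,
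$$\sum(1-b_k)^2\theta_k^2\le\{Q+o(1)\}K^{-2s}.$$
The Cauchy–Schwarz inequality gives $\gamma_2\le\int\lambda^2$. By B3, therefore,
$$\sum b_k^2v_k\le\{2\Gamma\bar g_0+o(1)\}\frac KN\int_0^1(1-x^s)^2dx.$$
Combining (5), (8), (10) and (12),
$$\mathrm{MISE}(\hat g_a)\le\{1+o(1)\}\Big\{QK^{-2s}+\frac{\sigma^2K}N\int_0^1(1-x^s)^2dx\Big\}=\{1+o(1)\}r_n.$$
Finally, the maximum of $\min\{a\alpha,2(1-a)\beta\}$ over $a$ is $\kappa$. If $\kappa>ds/(2s+1)$, take $a=e/\alpha$ with $ds/(2s+1)<e<\min(\kappa,d/2)$. ∎

**Corollary 3.** *The single estimator $\hat g_{1/2}$ satisfies the bound in Theorem 2(a) for all $s>s_0$, $\alpha>d$, $\beta\ge d/2$, $A$ and $Q$.*

### 4.5 Application to the $K$-function

The following theorem is proved in Section S7. It needs no smoothness of $g$.

**Theorem 3.** *The minimax mean squared error for $K_{\rm inh}(R)$ over $\mathcal P_n(\alpha,\beta)$ is of order $N^{-1}+n^{-2\kappa(\alpha,\beta)}$. In particular, uniformly root-$N$ estimation is possible if and only if $1/\alpha+1/(2\beta)\le2/d$.*

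## 5 Tuning the normalization

We now construct the estimator in Theorem 1, assuming R1–R2. Take a fixed taper and $U=1+A$. The bias of $\hat\gamma_L$ can be large both for small and for large $L$. We therefore order the candidates by target accuracy instead of by scale, and combine them by a variant of the method of Lepski (1991).

For $e\in[0,d/2]$ put $\alpha(e)=\inf\{\alpha_i:e_i\ge e\}$, with $\inf\emptyset=\infty$. Let $L(e)=L_0n^{e/\alpha(e)}$. Suppose the true law lies in class $j$, and let $e\le e_j$. Then $L(e)^{-\alpha_j}\le n^{-e}$, and
$$\frac e{\alpha(e)}+\frac e{2\min(\beta_j,d/2)}\le1.$$
For $\beta_j\le d/2$ this follows from R2, applied to each $i$ with $e_i\ge e$. For $\beta_j>d/2$ both terms are at most $1/2$. By Lemma 2, the bias of $\hat\gamma_{L(e)}$ is thus at most
$$t(e)=C_0(1+L_0^d)\,n^{-e}.$$

For $l=0,\dots,l_{\max}=\lfloor(d/2)\log n\rfloor$, let $\hat\gamma_{(l)}=\hat\gamma_{L(l\epsilon)}$ and $t_l=t(l\epsilon)$. Fix $h\in D$ and suppress it from the notation. Put $\tilde\gamma_{l_{\max}}=\hat\gamma_{(l_{\max})}$. Recursively, let $\tilde\gamma_l$ be the point of the interval $I_l=[\hat\gamma_{(l)}-t_l,\hat\gamma_{(l)}+t_l]$ nearest to $\tilde\gamma_{l+1}$. We use $\hat\gamma=\tilde\gamma_0$.

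Let $l^*=\lfloor e_j\log n\rfloor$ and $z_l=|\hat\gamma_{(l)}-E\hat\gamma_{(l)}|$. For $l\le l^*$ the bias bound gives $\operatorname{dist}(\gamma,I_l)\le z_l$. Projection onto an interval satisfies
$$|\tilde\gamma_l-\gamma|\le\max\{|\tilde\gamma_{l+1}-\gamma|,\operatorname{dist}(\gamma,I_l)\}.$$
Since $\tilde\gamma_{l^*}\in I_{l^*}$, induction yields $|\hat\gamma-\gamma|\le2t_{l^*}+\max_{l\le l^*}z_l$. Therefore
$$E\|\hat\gamma-\gamma\|^2\le C(n^{-2e_j}+N^{-1}\log n)\le Cn^{-2e_j},$$
because $e_j<d/2$.

By R1 and R2, $e_j\le ds_j/(2s_j+1)$ and $e_j<2\min(\beta_j,d/2)$. So the bound (11) is also $O(n^{-2e_j})$. Inequality (5) completes the proof of Theorem 1. ∎

## 6 Application to planar patterns

Let $d=2$. If the intensity is Lipschitz, Corollary 3 applies to every $\alpha>2$. Under C1, knowing the intensity then brings no gain, even in the constant.

If the intensity has jumps, as at habitat boundaries, then $\beta=1/2$ and the minimax risk is of order
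$$N^{-2s/(2s+1)}+N^{-\alpha/(\alpha+1)}.$$
The classical rate survives exactly when $\alpha\ge2s$. For an example of the failure of adaptation, the classes $(s,\alpha,\beta)=(2,4,1/2)$ and $(2,3,1)$ each have minimax risk of order $N^{-4/5}$. Yet every estimator has risk at least $cN^{-3/4}$ on one of them.

The customary weights $1/\{\rho(u)\rho(v)\}$ lose efficiency even when $\rho$ is known. With these weights, the first variance term in Lemma 1 leads to $2\bar g_0\int\lambda_0^{-2}$ in place of $\sigma^2$. The ratio is $\int\lambda_0^2\int\lambda_0^{-2}\ge1$, in line with the heuristic argument of Shaw et al. (2021). It is about $4.5$ when the intensities on the two halves of the window differ by a factor of four.

Our results are asymptotic. They do not cover long-range dependence $\alpha\le d$ or smoothness $s\le s_0$, and the exact constant is shown to be unimprovable only around Cox processes.

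## Supplementary material

### S1 Proof of Lemma 1

Expand $S(f)S(f')$ according to whether the two pairs share two points, one point or none. Two shared points give the first term of the covariance. One shared point contributes a bounded kernel to $\Omega$, because $\rho^{(3)}$ is bounded. Disjoint pairs contribute at most
$$\frac CN\iint\big|g^{(4)}(u,u+h,u',u'+h')-g(h)g(h')\big|\,du\,du',$$
where all four points lie in $W_n$. By (1), the difference is a sum over the partitions with a block meeting both pairs. By V2 it is at most $C\sum(1+|x-x'|)^{-\alpha}$, where $x\in\{u,u+h\}$ and $x'\in\{u',u'+h'\}$. As $\alpha>d$, the contribution is bounded.

For the cumulant, expand any product of the four sums according to which points coincide, and apply Campbell's formula and (1). Each term is an integral over distinct points, which are linked by pairs and by the blocks of a partition. It factorizes over the connected components of this structure. By the relation between moments and cumulants, the joint cumulant is the sum of the connected terms.

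Bound each block by V2, and bound $|f|$ by $\|f\|_\infty1_D$. We obtain finitely many integrals over connected graphs on at most eight vertices, each multiplied by $CN^{-4}\|f\|_\infty^2$. Two edges carry $|f'|$, and the others carry $1_D$ or $(1+|\cdot|)^{-\alpha}$. If the two $f'$-edges join the same vertices, merge them into one edge carrying $f'^2$.

Choose a spanning tree containing the $f'$-edges, and bound all edges outside it by one. Integrating out leaves successively gives at most $CN\max(\|f'\|^2,\|f'\|_{L^1}^2)\le CN\|f'\|^2$. ∎

### S2 Proof of Lemma 2

The variance bound follows from Lemma 1. For the bias, let $\nu(dt)=|\mathcal FF(t)|^2dt$. We claim that
$$\nu(|t|\ge T)\le C(1+T)^{-2\beta_*}.\tag{13}$$
We have $F=\chi+\chi f$ with $f$ as in V1, and the term $\chi$ causes no difficulty. Split $\chi$ and $f$ into their frequencies below and above $T/2$, so that
$$\chi f=\chi f_>+\chi_>f_<+\chi_<f_<.$$
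The last product has no frequencies above $T$. The first two have $L^2$ norms at most $A(1+T/2)^{-\beta_*}$ and $A\|\chi_>\|_\infty\le C(1+T)^{-d}$. This proves (13), with the stated dependence on $\chi$.

For $m>2\beta_*$ and $\delta>0$, (13) gives
$$\int\min\{1,(\delta|t|)^m\}\,\nu(dt)=\int_0^1mx^{m-1}\nu(|t|>x/\delta)\,dx\le\frac{Cm\,\delta^{2\beta_*}}{m-2\beta_*}.\tag{14}$$

Let $J(r)$ be the average of $\cos(rx_1)$ over the unit sphere. By Plancherel's theorem,
$$\gamma(x)=\int J(|x||t|/n)\,\nu(dt).$$
The function $J$ is bounded by one. It differs from an even polynomial of degree $2M$ by at most $r^{2M+2}$. The kernel $w_{L,h}$ reproduces such polynomials, so
$$\Big|\int w_{L,h}(x)J(|x||t|/n)\,dx-J(|h||t|/n)\Big|\le C\min\{1,(L|t|/n)^{2M+2}\}.$$
Since $2M+2\ge2\beta_*+1$, (14) yields
$$\Big|\int w_{L,h}\gamma-\gamma(h)\Big|\le C(L/n)^{2\beta_*},$$
with $C$ independent of $\beta$. On the support of $w_{L,h}\gamma$ we have $|g-1|\le AL^{-\alpha}$ and $\gamma\le A^2$. The bias bound now follows from (3).

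For the polynomial, take $q_n(h)=\int w_{L_0,h}\gamma$. For the last assertion, use $|1-J(r)|\le2r^{\min(\beta_*,1)}$ together with (13). ∎

### S3 Proof of Lemma 3

Fix a block $B$ of size $m$, with weight $b$. Let $y=(\hat p_k)_{k\in B}$, $\theta=Ey$ and $\xi=y-\theta$. Put
$$\hat v=\sum_{k\in B}\hat v_k,\qquad\tau=\epsilon m/N,\qquad\Delta=|\xi|^2-\hat v.$$
By Lemma 1, the covariance matrix $\Sigma$ of $\xi$ has operator norm at most $C/N$. By Bessel's inequality in $L^2(D\times D)$,
$$|E\Delta|=\frac1N\Big|\sum_{k\in B}\langle\phi_k,\Omega\phi_k\rangle\Big|\le\frac{Cm^{1/2}}N\le\frac{C(\epsilon m+1/\epsilon)}N.\tag{15}$$
Lemma 1, B1 and $m\le K_{\max}$ give
$$\operatorname{var}|\xi|^2=\sum_{k,l}\{2\Sigma_{kl}^2+\operatorname{cum}(\xi_k,\xi_k,\xi_l,\xi_l)\}\le\frac{Cm}{N^2}+\frac{Cm^2K_{\max}^{2s_0-1}}{N^3}\le\frac{Cm}{N^2}.$$
Lemma 1 applied to $S_2$ likewise gives
$$\operatorname{var}\hat v\le CN^{-3}\Big\|\sum_{k\in B}\phi_k^2\Big\|^2\le CN^{-3}m^2K_{\max}^{2s_0-1}\le Cm/N^2.$$
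Hence $E\Delta^2\le Cm/N^2$.

Let $\mathcal L(x)=|xy-\theta|^2$. Up to a term free of $x$, this equals $(1-x)^2|y|^2+2x\langle y,\xi\rangle$. The weight $\hat b=\hat b_B$ minimizes $(1-x)^2|y|^2+2x(\hat v+\tau)$ over $[0,1]$. Therefore
$$\mathcal L(\hat b)-\mathcal L(b)\le2(\hat b-b)\langle\theta,\xi\rangle+2(\hat b-b)(\Delta-\tau).\tag{16}$$

Put $z=\langle\theta,\xi\rangle/|\theta|$, with $z=0$ if $\theta=0$. Then $Ez^2\le C/N$. Projecting $xy-\theta$ onto $\theta$ shows that $(1-x)|\theta|\le\mathcal L(x)^{1/2}+|z|$ for $x\in[0,1]$. Since $|\hat b-b|\le\max(1-\hat b,1-b)$, the first term on the right of (16) is at most
$$\epsilon\{\mathcal L(\hat b)+\mathcal L(b)\}+(2+1/\epsilon)z^2.$$
The second term is at most
$$2(\Delta-\tau)_++2b(\tau-\Delta)\le\Delta^2/(2\tau)+2b(\tau-\Delta).$$
Taking expectations and using (15),
$$(1-\epsilon)E\mathcal L(\hat b)\le(1+\epsilon)E\mathcal L(b)+C\epsilon bm/N+C/(\epsilon N).$$
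Finally, $E\mathcal L(b)=(1-b)^2|\theta|^2+b^2(\sum_{k\in B}v_k+E\Delta)$. Use (15) again, sum over the $O(\log^2n)$ blocks, and add $\sum_{k>K_{\max}}p_k^2$ to both sides. ∎

### S4 Proof of Proposition 1

We need a field that is bounded, as V1 requires, but has no higher cumulants, so that V2 holds.

Let $\psi$ be a real radial Schwartz function of unit $L^2$ norm, with $\mathcal F\psi$ supported in the unit ball. Let $\zeta_i$, $i\in\mathbb Z^d$, be independent with the five-point Gauss–Hermite distribution. They are bounded and have the standard normal moments up to order nine. The field
$$\xi(x)=\sum_i\zeta_i\psi(x-i)$$
has mean zero, and its joint cumulants of orders three to eight vanish. It and each of its derivatives have a non-random bound. By Poisson summation, its covariance is exactly $\Psi(x-y)$, where $\Psi=\psi*\psi$ is a radial Schwartz function with $\Psi(0)=1$.

Put $\kappa=\kappa(\alpha,\beta)$, $L=n^{\kappa/\alpha}$ and $\delta^2=c_1n^{-\kappa}$, with $c_1$ small. Then
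$$\delta^2=c_1L^{-\alpha}=c_1(L/n)^{2\beta}.$$
Consider the Cox process driven by $1+\delta\xi(u/L)$. Its $c^{(k)}$ are the cumulants of this field. Thus $c^{(k)}=0$ for $3\le k\le8$, and
$$g_1(h)-1=\delta^2\Psi(h/L),\qquad|g_1(h)-1|\le Cc_1(L+|h|)^{-\alpha}.$$
So V2 holds. As $L\to\infty$, we also have $g_1-1\ge\delta^2/2$ on $D$.

Next, $\Psi(h/L)=\int J(|h||t|/L)|\mathcal F\psi(t)|^2dt$. On $D$ this is within $R^{2k}/(2k)!$ of a polynomial of degree $k-1$ in $|h|^2$. By orthogonality, $\|\Psi(\cdot/L)\|_s\le C$, so V3 holds. Condition V1 holds for every $\beta'$, since the intensity is one.

Given the $\zeta_i$, the process is Poisson with $\lambda(x)=1+\delta\xi(nx/L)$, and V2–V3 are trivial. Let $f$ be $\delta\xi(n\,\cdot/L)$ multiplied by a fixed smooth cut-off equal to one on $W$. Its derivatives of order $m$ have $L^2$ norm at most $C\delta(n/L)^m$. Using $m=0$ and an integer $m\ge\beta$,
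$$\Big(\int_{|t|\ge T}|\mathcal Ff|^2\Big)^{1/2}\le C\delta\min\{1,(n/(LT))^m\}\le Cc_1^{1/2}(1+T)^{-\beta}.$$
Also $\lambda\to1$ uniformly. Hence V1 holds for small $c_1$. ∎

### S5 Processes with a prescribed pair correlation function

The sharp lower bound requires perturbations of $g_0$ of either sign that leave the intensity unchanged and carry as little information as possible.

**Lemma 4.** *Assume C1 and fix $c,\eta>0$. Let $n$ be large, and let $\vartheta$ be any radial function supported in $D$ with $\|\vartheta\|_\infty\le n^{-c}$. Then there is a law $P_\vartheta\in\mathcal P_n(\alpha,\beta)$ with intensity $\lambda_0(u/n)$ and pair correlation function $g_0+\vartheta$. These laws are marginals of an enlarged experiment whose Fisher information at $\vartheta$, in any bounded direction $\vartheta'$, is at most*
$$(1+\eta)\frac{N\Gamma}2\int_D\frac{\vartheta'^2}{g_0}.$$

*Proof.* Put $\mu_n=n^{c/3}$.

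**Step 1: one cell.** Let $Y$ be a Poisson process with a diffuse intensity measure $\mu$ of total mass $|\mu|\le\mu_n$. We use the Mecke formula (Last and Penrose, 2017, Chapter 4),
$$E\sum^{\neq}_{u\in Y^k}G(u,Y)=\int EG(u,Y\cup u)\,\mu^k(du).$$
For bounded symmetric $f$ and a finite configuration $y$, let
$$I_f(y)=\sum_{\{u,v\}\subset y}f(u,v)-\sum_{u\in y}\int f(u,v)\,\mu(dv)+\frac12\iint f\,d\mu\,d\mu.$$
This is half the double Poisson integral of $f$. Hence $EI_f(Y)^2=\frac12\iint f^2d\mu\,d\mu$ (ibid., Chapter 12).

The function $1+I_f$ can be negative, so we truncate it in a way that preserves its moments. Let $j_n=\lceil8\mu_n\rceil+10$. Put $m(j)=1(j\le j_n)+a_j$, where $a_j=0$ for $j>10$. Choose $a_0,\dots,a_{10}$ so that
$$m_k:=E\,m(|Y|+k)=1,\qquad k=0,\dots,10.$$
These equations form the unit triangular system
$$\sum_{j=k}^{10}a_j\frac{|\mu|^{j-k}}{(j-k)!}=\sum_{j>j_n-k}\frac{|\mu|^j}{j!}.$$
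The right sides are at most $\sum_{j>8\mu_n}(3/8)^j$. The inverse matrix has entries bounded by a power of $\mu_n$. Hence $\max_j|a_j|\to0$, uniformly in $\mu$.

Put $V_f(y)=m(|y|)I_f(y)$. It is linear in $f$, and
$$|V_f|\le C\mu_n^2\|f\|_\infty,\qquad EV_f(Y)^2\le\{1+o(1)\}\frac12\iint f^2d\mu\,d\mu.\tag{17}$$
For $0\le k\le8$, the Mecke formula gives
$$\begin{aligned}EV_f(Y\cup\{u_1,\dots,u_k\})&=m_k\sum_{i<j}f(u_i,u_j)+(m_{k+1}-m_k)\sum_i\int f(u_i,\cdot)\,d\mu\\&\quad+\tfrac12(m_{k+2}-2m_{k+1}+m_k)\iint f\,d\mu\,d\mu\\&=\sum_{i<j}f(u_i,u_j).\end{aligned}$$
Suppose $\|f\|_\infty=O(n^{-c})$. By (17) and the case $k=0$, $1+V_f$ is a probability density with respect to the law of $Y$, and it tends to one uniformly. By the Mecke formula, the resulting process has intensity measure $\mu$. For $k\le8$ its normalized joint intensities are $1+\sum_{i<j}f(u_i,u_j)$.

**Step 2: a random partition.** We use the dead leaves model of Matheron (1968), independent of $Z$. Balls of radius $\ell$ fall according to a homogeneous Poisson process in space and positive time. Each location is assigned to the first ball that covers it. This divides $W_n$ into finitely many cells.

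Two points at lag $h$ share a cell with probability $\omega(h)$, the ratio of the volumes of the intersection and the union of the balls centred at them. Fix $\ell$ so large that $1/\omega\le1+\eta/2$ on $D$.

Let $\mathcal E$ be the event that $\rho Z$ has integral at most $\mu_n$ over the intersection of $W_n$ with every ball of radius $\ell$. Here $\rho(u)=\lambda_0(u/n)$. A covering by $O(N)$ balls and Markov's inequality show that $\operatorname{pr}(\mathcal E^c)=O(n^{-j})$ for every $j$. By Hölder's inequality,
$$g_n(u,v):=E\{Z(u)Z(v)1_{\mathcal E}\}=g_0(v-u)+O(n^{-j}).$$
Define
$$f(u,v)=\frac{\vartheta(v-u)}{\omega(v-u)\,g_n(u,v)}\quad\text{for }v-u\in D,$$
and $f=0$ otherwise. Then $\|f\|_\infty=O(n^{-c})$.

Given $Z$ and the partition, generate $X$ as follows. On $\mathcal E$, apply Step 1 independently in each cell with $\mu(du)=\rho(u)Z(u)\,du$. On $\mathcal E^c$, use the Poisson process with intensity $\rho Z$. The intensity of $X$ is exactly $\rho$. Its pair correlation function is exactly $g_0+g_n\omega f=g_0+\vartheta$.

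**Step 3: condition V2.** Let $H^{(k)}$ be the expectation, over the partition, of
$$\prod_{\text{cells}}\Big\{1+\sum_{i<j:\ u_i,u_j\text{ in the cell}}f(u_i,u_j)\Big\}.$$
Let $g_0^{(k)}=E\prod_iZ(u_i)$. Then $g^{(k)}=g_0^{(k)}H^{(k)}+O(n^{-j})$ for every $j$.

We have $H^{(k)}=1+O(n^{-c})$, and $H^{(k)}$ factorizes over groups of points more than $2\ell$ apart. Define its cumulants by (1). Those of order at least two are $O(n^{-c})$, and they vanish unless the points are joined by a tree with edges of length at most $2\ell$. They are therefore $O(n^{-c})\mathcal T_\alpha$.

Multiply the expansions (1) of $g_0^{(k)}$ and $H^{(k)}$. The $k$th cumulant of the product is the sum of the terms whose two partitions $\pi,\pi'$ together connect all $k$ points. When $\pi'$ consists of singletons, we get the cumulant of the original Cox process. Every other term is $O(n^{-c})\mathcal T_\alpha$, because a connected union of trees contains a spanning tree.

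The errors $O(n^{-j})$ are negligible, since $\mathcal T_\alpha$ is at least a constant times $n^{-7\alpha}$ on $W_n^k$. By C1, V2 therefore holds for large $n$.

**Step 4: information.** Enlarge the experiment by revealing $Z$ and the partition, whose law does not depend on $\vartheta$. Let $f'$ correspond to the direction $\vartheta'$. The score is zero on $\mathcal E^c$. On $\mathcal E$ it is the sum over cells of $V_{f'}/(1+V_f)$, and these terms are conditionally independent and centred. By (17), the information is at most $1+o(1)$ times
$$\frac12\iint\rho(u)\rho(v)\,g_n\,\omega\,f'^2\,du\,dv=\frac12\iint\rho(u)\rho(v)\frac{\vartheta'(v-u)^2}{\omega\,g_n}\,du\,dv.$$
The Cauchy–Schwarz inequality gives $\int\rho(u)\rho(u+h)\,du\le N\Gamma$, which proves the lemma. ∎

### S6 Proof of Theorem 2(b)

We use the van Trees method (Gill and Levit, 1995; Belitser and Levit, 1995). The prior is modulated by an approximation to $g_0^{1/2}$, because the noise level depends on the lag.

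Fix a small $\eta>0$. Choose a polynomial $q$ in $|h|^2$ with $(1-\eta)g_0\le q^2\le g_0$ on $D$. Let the $\zeta_k$ be independent, with a smooth compactly supported density of mean zero, variance one and Fisher information at most $1+\eta$. Take $K$ from (12) and put $\sigma_0^2=2/\Gamma$. For $\eta K\le k\le(1-\eta)K$, set
$$\tau_k^2=\frac{\sigma_0^2}N\{(K/k)^s-1\},\qquad t_k=\tau_k\zeta_k,\qquad\vartheta_t=q\sum_kt_k\phi_k.$$
By B1, $\|\vartheta_t\|_\infty\le CN^{-1/2}K^{s_0+1/2}$. This is at most $n^{-c}$ for some $c>0$, because $s>s_0$. So Lemma 4 applies.

**The prior concentrates on $\mathcal N_n$.** By B2 and B3, $\|q\phi_k\|_s^2\sim k^{2s}\overline{q^2}$. Since $\sigma_0^2\overline{q^2}\le\sigma^2$, (12) gives
$$\limsup_nE\|\vartheta_t\|_s^2\le Q\,\frac{\int_\eta^{1-\eta}x^s(1-x^s)\,dx}{\int_0^1x^s(1-x^s)\,dx}<Q.$$
As a quadratic form in the $\zeta_k$, $\|\vartheta_t\|_s^2$ has a banded matrix with entries $O(K^{2s}/N)=O(1/K)$. Its variance is therefore $O(1/K)$. Hence $P_{\vartheta_t}\in\mathcal N_n$ with prior probability tending to one.

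Project $\hat g-g_0$ onto the convex hull of the support of $\vartheta_t$. This does not increase the loss, and it makes the estimator bounded and the loss at most $CK/N=O(r_n)$. The maximal risk over the laws in $\mathcal N_n$ with intensity $\lambda_0(u/n)$ is thus at least the Bayes risk minus $o(r_n)$.

**The Bayes risk.** Let $\Lambda$ be the gradient in $t$ of the logarithm of the joint density of $t$ and the enlarged data. Since $q^2\le g_0$, Lemma 4 bounds the Fisher matrix by $(1+\eta)N/\sigma_0^2$ times the identity. Adding the information of the prior, $E\Lambda\Lambda^{\mathsf T}$ is bounded by the diagonal matrix with entries
$$i_k=(1+\eta)\Big(\frac N{\sigma_0^2}+\frac1{\tau_k^2}\Big)=\frac{(1+\eta)N}{\sigma_0^2\{1-(k/K)^s\}}.$$
For each $h\in D$, integration by parts in $t_k$ gives
$$E[\{\hat g(h)-g_0(h)-\vartheta_t(h)\}\Lambda_k]=q(h)\phi_k(h).$$
By the Cauchy–Schwarz inequality, the mean squared error at $h$ is at least $\sum_kq(h)^2\phi_k(h)^2/i_k$. Integrating over $D$ and using B3, the Bayes risk is at least
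$$\{1-o(1)\}\,\frac{1-\eta}{1+\eta}\,\frac{\sigma^2K}N\int_\eta^{1-\eta}(1-x^s)\,dx.$$
Let $\eta\to0$ and use (12). ∎

### S7 Proof of Theorem 3

Proposition 1 gives the lower bound $cn^{-2\kappa}$, by the argument that follows its statement. For the lower bound $c/N$, apply Lemma 4 at the unit rate Poisson process with $\vartheta=t1_D$. Use a smooth prior on $|t|\le N^{-1/2}$ in the one-dimensional van Trees inequality. The information of the data and that of the prior are both $O(N)$.

For the upper bound, fix the taper and put $e=\min(\kappa,d/2)$ and $L=L_0n^{e/\alpha}$. As in Section 5, the bias of $\hat\gamma_L$ is $O(n^{-e})$. Its random part is a polynomial of bounded degree, so
$$E\sup_D|\hat\gamma_L-\gamma|^2\le Cn^{-2e}.$$
Estimate $K_{\rm inh}(R)$ by $S(1_D/\hat\gamma_L)$ truncated to $[0,(1+A)|D|]$, or by zero if $\hat\gamma_L$ has a root in $D$.

Outside an event of probability $O(n^{-2e})$, we have $\gamma(0)/2\le\hat\gamma_L\le2\gamma(0)$ on $D$. Since $\hat\gamma_L$ has bounded degree, $1/\hat\gamma_L$ then has a bounded derivative in $r=|h|$. Let $\Xi(r)$ be $S(1_{\{|h|\le r\}})$ minus its mean. Lemma 1 gives $E\,\Xi(r)^2\le C/N$. By (3),
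$$S(1_D/\hat\gamma_L)-K_{\rm inh}(R)=\int_0^R\frac{d\Xi(r)}{\hat\gamma_L(r)}+\int_Dg\Big(\frac\gamma{\hat\gamma_L}-1\Big).$$
Integration by parts bounds the first term by $C\{|\Xi(R)|+\int_0^R|\Xi|\}$. The second is at most $C\sup_D|\hat\gamma_L-\gamma|$. The mean squared error is therefore $O(n^{-2e})$. ∎
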